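# Binary random networks from twisted bilayers

Claude

*Autonomous unpublished manuscript*

## Abstract

An ideal binary amorphous semiconductor is pictured as a tetrahedral network with perfect coordination, perfect chemical order and no long-range order. Simulations by Mousseau and Barkema indicated that such a network cannot have a bond-angle spread below about 15°. They also found that the spread falls linearly with the defect density, and inferred that this density jumps from nearly zero to about 15%. We study these claims exactly, with the same potential, on networks built from mutually twisted slabs. We construct infinite, aperiodic, defect-free networks with a spread below 14.4° when every atom lies on a twist boundary, and below 9.9° for slabs two bilayers thick. Statistically isotropic versions without Bragg peaks have the same bounds. For incommensurate rigid slabs, the optimal strain is obtained in closed form. It gives a nearly linear law, within 10% of the simulated one, without adjustable parameters. The optimal defect density nevertheless varies continuously, and all-or-nothing behaviour is also excluded when the atoms relax.

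## 1. Introduction

The continuous random network (CRN) of Zachariasen [1] is the standard idealization of covalent glasses and amorphous semiconductors. For elemental tetrahedral materials, the bond-switching algorithm of Wooten, Winer and Weaire [2] yields models whose bond-angle spread $\Delta\theta$ is close to 9° [3]. Binary materials such as GaAs are harder to model, because chemical order forbids odd-membered rings.

Connell and Temkin [4] built a finite even-ring cluster by hand. Mousseau and Lewis [5] obtained a periodic 216-atom model with $\Delta\theta=10.8^\circ$, but it had 3.9% wrong bonds and about 5% threefold atoms. Mousseau and Barkema [6] then controlled the fractions $\rho_c$ of wrong bonds and $\rho_t$ of missing bonds in 1000-atom cells. Their lowest spreads, in degrees, lie near the plane

$$\Delta\theta=15.59-49.8\,\rho_c-45.1\,\rho_t . \tag{1}$$

They concluded that a defect-free binary CRN cannot be relaxed below about 15°, and that no defect density between 0 and 15% is stable. We know of no later infinite, aperiodic and defect-free model that improves on this figure.

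In this paper we examine these conclusions on networks for which the strain can be calculated. The ingredients have precedents. Fourfold-coordinated (111) twist boundaries are known in silicon [7]. Twisted sheets joined by covalent bonds have been modelled as moiré diamanes, including boron nitride at 21.8° [8], and as periodic moiré diamonds [9]. Pairing the points of two lattices with bounded displacement [10], or by near coincidence [11], is also established. What we add are aperiodic binary networks with proven strain bounds, and a solution of the competition between strain and coordination defects.

We find that 15° is not a lower limit, and that a linear law for $\Delta\theta$ does not imply a jump in the defect density. All numbers below are evaluations of explicit formulas.

## 2. Construction of low-strain networks

As in [6], a network consists of atomic positions and an explicit list of bonds. In units of the bond length $d$, the Keating energy [12] is

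$$E=\kappa_s\sum_{\rm bonds}(r^2-1)^2+\kappa_b\sum_{\rm angles}\left(\mathbf r\cdot\mathbf r'+\tfrac13\right)^2 . \tag{2}$$

The parameters of [6] give $\kappa_s=3\alpha d^2/16=3.07$ eV and $\kappa_b=3\beta d^2/8=1.75$ eV.

We take $\Delta\theta$ to be the root-mean-square (rms) deviation from $\theta_0=109.47^\circ$, which is at least the standard deviation. The bond-length fluctuation $\Delta r$ is the rms of $(r^2-1)/2$. The letters $c$ and $C$ denote positive constants that may depend on $\kappa_s$, $\kappa_b$ and the slab thickness.

### 2.1 The twisted stack

A *slab* consists of $k\ge1$ horizontal (111) bilayers of zincblende, with A atoms on top and B atoms at the bottom. Each atomic plane is a triangular lattice with spacing $a=\sqrt{8/3}$ and area $4/\sqrt3$ per site.

A top atom has three bonds $(\mathbf n_i,-\tfrac13)$ into the slab and one free valence. The horizontal vectors $\mathbf n_i$ have squared length $8/9$ and lie at 30° from the lattice directions. Bottom atoms are similar.

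We stack slabs with a gap $h$ and bond the top atoms of each slab to the bottom atoms of the next. Every such network is chemically ordered. When all valences are used, there are $2k$ atoms, $4k$ bonds and $12k$ angles per top atom.

Identify the horizontal plane with $\mathbb C$, and put $\omega=e^{i\pi/3}$ and $\mu=a/\sqrt7=\sqrt{8/21}$. At each gap, take any top atom as origin, and place the upper slab so that the two facing lattices are

$$\Lambda=\mu(2+\omega)\,\mathbb Z[\omega],\qquad \Lambda'=\mu(1+2\omega)\,\mathbb Z[\omega].$$

This is a twist by $\arccos(13/14)=21.79^\circ$, which we always make in the same sense. Both lattices have index 7 in $\mu\mathbb Z[\omega]$.

The seven points of

$$F=\mu\,\{0,1,\omega,\dots,\omega^5\}$$

are at most $2\mu<a$ apart. They therefore form a complete set of residues modulo either lattice. Hence the rule

$$\text{bond }x\in\Lambda\text{ to }y\in\Lambda'\quad\text{when}\quad \mathbf m=y-x\in F$$

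gives every surface atom exactly one partner.

Finally, move $x$ by $\mathbf m/10$ and $y$ by $-\mathbf m/10$, and set $h=\sqrt{397/525}=0.8696$. The new bond is $\mathbf v=(4\mathbf m/5,h)$, and it has unit length if $\mathbf m\ne0$. We call the resulting network $G_k$.

The numbers $2+\omega$ and $1+2\omega$ are coprime in $\mathbb Z[\omega]$, since the ideal they generate contains both 3 and 7. This has two consequences.

* In a slab with lattice $\Lambda$, the patterns of $\mathbf m$ on the top and bottom have periods $(1+2\omega)\Lambda$ and $(2+\omega)\Lambda$. By the Chinese remainder theorem, all 49 combinations occur equally often. In spatial averages, the two patterns are therefore independent and uniform over their seven values.
* No two slabs have the same orientation, and $n+1$ successive slab lattices share only a sublattice of index $7^n$. Thus $G_k$ is periodic in no direction.

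## Extension to isotropic networks and to networks with defects

The stack still has a preferred axis. We remove it by joining randomly oriented pieces of $G_k$, without creating defects.

Pack space by random sequential adsorption with exclusion distance $L$, continued to saturation [13]. Each Voronoi cell $V$ contains the ball of radius $L/2$ about its centre and lies within the ball of radius $L$. It has a bounded number of faces.

Shrink $V$ about its centre by the factor $1-2W/L$, with the constant $W$ fixed below. The resulting body $V'$ is at distance at least $W$ from $\partial V$. Fill it with an independently and uniformly rotated copy of $G_k$.

Bonds cut by $\partial V'$ leave free valences. If the piece contains $N_A$ and $N_B$ atoms of the two species, the number of free A valences minus the number of free B valences is $4(N_A-N_B)$. We saturate them in three steps.

1. **Stations.** Choose a maximal set of points of $\partial V'$ at mutual distance at least 10. Joining those at most 20 apart gives a connected graph of bounded degree; take a spanning tree. Assign each free valence to its nearest station. Each station receives a bounded number.

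2. **Saturation.** A *link* consists of four A and four B atoms, with all AB pairs bonded except one. Attaching a free valence to a link transfers it to a new atom of the same species. Work from the leaves of the tree to its root. At each station, pass every valence through its own link, bond unlike valences in pairs, and absorb the rest in fours with single new atoms. Hand the remaining valences, at most three and all alike, to the parent station. The imbalance is conserved modulo 4, so none remains at the root. The links prevent double bonds.

3. **Connection.** A link stays connected when three further bonds, completing its missing bond to a perfect matching, are removed. Exchanging such spare bonds between two units, $AB,A'B'\to AB',A'B$, joins them and preserves coordination and chemical order. Add a bounded number of fully bonded eight-atom units at each station, each with four spare bonds. Use them to join the units at that station, stations adjacent in the tree, and the two stations nearest the centre of each Voronoi face. Every fragment of $G_k\cap V'$ had a free valence, so the whole network is now connected.

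The number of new atoms per station is bounded independently of $W$ and $L$. Take $W$ to be this bound plus one, and place the atoms at heights $1,2,\dots$ on an outward normal of $V'$ at the station. By convexity, normals from different stations do not approach each other. All atoms are then at least 0.86 apart, and bond lengths are bounded independently of $L$. Within each cell, all choices are made by a fixed rule in the cell's random frame. We call this network $G_{k,L}$.

To study coordination defects we use a second family, the *incommensurate stack*. Its slabs are twisted by 30°, with arbitrary horizontal offsets and with $h=1$, which gives the diamond density. Any partial pairing of facing atoms is allowed. If a fraction $p$ of the surface atoms is bonded, the fraction of missing bonds is

$$\rho_t=\frac{1-p}{4k}. \tag{3}$$

## 3. Results

We begin with the networks without defects.

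**Result 1.** *The network $G_k$ is connected, perfectly coordinated and chemically ordered. It satisfies*

$$\Delta\theta<14.4^\circ\quad(k=1),\qquad \Delta\theta<\frac{14.0^\circ}{\sqrt k}\quad(k\ge2),\qquad \Delta r<\frac{5.3\%}{\sqrt k}.$$

*Every bond length lies between 0.86 and 1.12, and every angle between 77° and 142°. Non-bonded atoms are more than 1.2 apart.*

*Proof.* We first displace one surface atom and hold its three neighbours in the slab fixed. If $\mathbf m=0$, all its angles equal $\theta_0$.

Otherwise, since $\cos\arg(2+\omega)=5/(2\sqrt7)$, we have $\mathbf m\cdot\mathbf n_i=4j/21$. The three values of $j$ are $(3,-1,-2)$ for three elements of $F$, and $(-3,1,2)$ for the other three. The reflection $z\mapsto\omega\bar z$ exchanges $\Lambda$ and $\Lambda'$ and preserves $F$, so the same values occur on the opposite surface.

The bonds into the slab become $\mathbf e_j=(\mathbf n_i-\mathbf m/10,-\tfrac13)$. With $j',j''$ the other two members of the triple,

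$$|\mathbf e_j|^2=\frac{527-20j}{525},\qquad \mathbf v\cdot\mathbf e_j=\frac{80j-16}{525}-\frac h3,\qquad \mathbf e_{j'}\cdot\mathbf e_{j''}=\frac{10j-173}{525}.$$

These formulas give the following deviations $\delta_0$ from $\theta_0$.

| $j$ | length of $\mathbf e_j$ | $\delta_0$ for $(\mathbf v,\mathbf e_j)$ | $\delta_0$ for $(\mathbf e_{j'},\mathbf e_{j''})$ |
|---|---|---|---|
| 3 | 0.9431 | −27.81° | −4.59° |
| 2 | 0.9631 | −18.54° | −3.18° |
| 1 | 0.9827 | −9.63° | −1.72° |
| −1 | 1.0207 | 8.12° | 1.36° |
| −2 | 1.0392 | 17.51° | 2.98° |
| −3 | 1.0574 | 27.86° | 4.64° |

Each of the twelve deviations occurs three times among the 42 angles of seven surface atoms. Their squares sum to $2425\ \mathrm{deg}^2$, so $\langle\delta_0^2\rangle<173.4\ \mathrm{deg}^2$.

For $k=1$, the three neighbours belong to the other surface and are displaced too. Each displacement $\mathbf u$ is independent of the atom's own $\mathbf m$. It has mean zero and obeys

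$$|\mathbf u|\le\frac\mu{10},\qquad \langle(\mathbf g\cdot\mathbf u)^2\rangle\le\frac37\left(\frac{\mu}{10}\right)^2|\mathbf g|^2\quad\text{for every }\mathbf g .$$

Write the full deviation as $\delta_0+\delta_1+\delta_2$, where $\delta_1$ is linear in these displacements and $\delta_2$ is the remainder. Independence gives $\langle\delta_0\delta_1\rangle=0$.

The gradient of an angle with respect to a bond $\mathbf e$ has norm $1/|\mathbf e|$. One perturbed bond therefore contributes at most $\sqrt{3/7}\,\mu/(10\times0.9431)$ radians, or $2.455^\circ$, to the rms of $\delta_1$. Three angles at the atom contain one perturbed bond and three contain two. Thus

$$\langle\delta_1^2\rangle\le\tfrac12(1+4)(2.455^\circ)^2<15.1\ \mathrm{deg}^2 .$$

To bound $\delta_2$, switch on the displacements linearly in $t\in[0,1]$. Each bond direction moves along a great circle, through at most $3.76^\circ$. Its speed is at most $\tau=(\mu/10)/(0.9431-\mu/10)<0.0701$, and its tangential acceleration is at most $\tau^2$.

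Differentiating the scalar product of the two directions twice gives

$$|\ddot\theta|\le\tau^2\left(1+|\cot\theta|\right),\qquad |\ddot\theta|\le2\tau^2\left(1+\frac{1+|\cos\theta|}{\sin\theta}\right),$$

for one and two moving bonds respectively. By the table, $\theta$ stays in $[77.8^\circ,141.1^\circ]$ in the first case and in $[97.3^\circ,121.7^\circ]$ in the second. Taylor's formula gives $|\delta_2|<0.32^\circ$ and $|\delta_2|<0.79^\circ$, so the rms of $\delta_2$ is below $0.61^\circ$. The triangle inequality now yields, in degrees,

$$\Delta\theta<\sqrt{173.4+15.1}+0.61<14.4 .$$

For $k\ge2$, the term $\delta_0$ occurs only at surface atoms. The term $\delta_1+\delta_2$ occurs only in the adjacent planes, where the same estimates hold. All other angles are exact, so

$$k\,\Delta\theta^2<173.4+\left(\sqrt{15.1}+0.61\right)^2<14.0^2 .$$

For the bond lengths, let $\mathbf w$ be the relative displacement of the ends of an ideal bond $\mathbf e$ in a slab. Its distribution is symmetric, so

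$$\langle(r^2-1)^2\rangle=4\langle(\mathbf e\cdot\mathbf w)^2\rangle+\langle|\mathbf w|^4\rangle .$$

This is below 0.01185 when both ends move and below 0.00583 when one moves. Per top atom, there are three bonds of the first kind if $k=1$, and six of the second kind if $k\ge2$. The bond across the gap adds $\frac17(1-h^2)^2<0.0085$. Hence $\Delta r^2<0.0441/(16k)$.

Bonds within a slab have horizontal projection within $\mu/5$ of $\sqrt{8/9}$, which gives the stated range of lengths. Non-bonded atoms in one slab are at least $a-\mu/5>1.5$ apart. Non-bonded atoms on facing surfaces are separated horizontally by at least $\sqrt3\mu-\mu/5$, and so are more than 1.28 apart. All other pairs differ in height by at least $h+\frac13>1.2$. ∎

The bonded neighbours of each atom are thus its four nearest atoms, so the bond list hides no defects. A uniform dilation by less than 3.5% brings $G_k$ to the diamond density, without changing angles or relative lengths.

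The low spread is not bought with a large stretching energy. For $k=1$, before dilation, that energy is below 0.07 eV per atom. A spread of 15° corresponds to about 0.64 eV of bending energy.

For $k=2$ the bounds are $\Delta\theta<9.9^\circ$ and $\Delta r<3.8\%$. For $k=3$ the spread is below $8.1^\circ$, less than the $8.12^\circ$ obtained in [6] with 15% coordination defects.

**Result 2.** *For all sufficiently large $L$, the defect-free network $G_{k,L}$ obeys the bounds on $\Delta\theta$ and $\Delta r$ of Result 1. Its distribution is invariant under translations and rotations and is mixing. It therefore has no Bragg peaks and no long-range orientational order.*

*Proof.* The geometry of each slab is periodic, with a cell of bounded size. Averages over $G_k\cap V'$ therefore differ from those of $G_k$ by $O(1/L)$. New atoms, and atoms with a cut bond, form a fraction $O(1/L)$ of the total, and their bond lengths are bounded. The strict inequalities of Result 1 consequently persist.

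The packing is a covariant function of a Poisson process of trial points [13]. With the random rotations as marks, the same is true of $G_{k,L}$. It inherits invariance and mixing from that process. ∎

A dilation again sets the density. The fraction $O(1/L)$ of atoms in the joints may have long bonds and poor angles, as an explicit bond list permits. Letting $k$ grow, we conclude that *the infimum of $\Delta\theta$ over defect-free binary networks without long-range order is zero.*

We turn next to the trade-off between strain and defects. The spread measured by the bending energy is $\Delta\theta_K$, defined by

$$\Delta\theta_K^2=\tfrac98\left\langle\left(\mathbf r\cdot\mathbf r'+\tfrac13\right)^2\right\rangle .$$

For bonds of unit length it agrees with $\Delta\theta$ to lowest order.

**Result 3.** *Keep the slabs of the incommensurate stack rigid. Put $\sigma=4/(\sqrt3\,\pi)$ and $p_*=\pi/(2\sqrt3)=0.907$. For $p\le p_*$, the minimum energy per top atom, over all pairings, is*

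$$e(p)=\tfrac43\kappa_b\sigma p^2+\tfrac13\kappa_s\sigma^2p^3 . \tag{4}$$

*The optimal network has*

$$\Delta\theta_K=\frac{1}{\sqrt{2\sqrt3\,\pi k}}\,\frac{1-4k\rho_t}{\sqrt{1-2\rho_t}}=\frac{17.37^\circ}{\sqrt k}\,\frac{1-4k\rho_t}{\sqrt{1-2\rho_t}} . \tag{5}$$

*If a missing bond costs $D$, the optimal $\rho_t$ decreases continuously from $25\%/k$ to $2.33\%/k$ as $D$ increases from 0 to about 4.5 eV.*

*Proof.* Consider a bond with horizontal mismatch $\mathbf m$, and let $s=|\mathbf m|^2$. Since $\sum_i(\mathbf m\cdot\mathbf n_i)^2=\frac43s$ at each end, the bond costs

$$w(s)=\kappa_ss^2+\tfrac83\kappa_bs .$$

The two facing reciprocal lattices have no common non-zero vector, because $e^{i\pi/6}\notin\mathbb Q(\omega)$. By Weyl's criterion, one lattice is equidistributed modulo the other. The number of pairs per top atom with $|\mathbf m|^2\le s$ is therefore the area $\pi s$ divided by the area per site, which is $s/\sigma$.

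Pairs with $|\mathbf m|<a/2$ cannot share an atom. As long as $\sigma p\le a^2/4$, that is $p\le p_*$, the cheapest pairs thus form an allowed pairing. This pairing is optimal, and $e(p)=\int_0^pw(\sigma q)\,dq$, which is (4).

The bending sum per top atom is $\frac43\sigma p^2$. It is shared among $12k-6(1-p)=12k(1-2\rho_t)$ angles, which gives (5).

At cost $D\le w(a^2/4)\approx4.5$ eV, exactly the pairs with $w(s)<D$ are bonded. Then $w(\sigma p)=D$, and $p$ increases continuously from 0 to $p_*$. ∎

For $k=1$, equation (5) can be compared with the fit (1) at $\rho_c=0$.

| $\rho_t$ | 5% | 10% | 15% |
|---|---|---|---|
| Equation (5) | 14.6° | 11.7° | 8.3° |
| Fit (1) | 13.3° | 11.1° | 8.8° |

The two agree to within 10%. We offer this as an observation, since the simulated networks are not layered, and rigid slabs stretch their bonds considerably at low $\rho_t$.

The origin of the nearly linear law is clear, however. The mismatch transverse to a bond is two-dimensional, so the number of available partners grows as its square. The bending energy then grows as $p^2$, and the spread as $p$.

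This also shows why no jump follows from (1). Reference [6] treats the energy as linear in the spread, whereas the bending energy in (2) is quadratic in it. With a cost $J$ for wrong bonds, equation (1) leads to minimizing

$$K(15.59-49.8\rho_c)^2+J\rho_c,\qquad K>0 .$$

This function is strictly convex, and its minimizer depends continuously on $J$.

It remains possible that elastic relaxation restores all-or-nothing behaviour. To test this, free all atoms of the incommensurate stack that lie in a cube of side $R$. The atoms outside stay in place, which maintains the twist. Bonds within slabs are kept, and any pairing across the gaps inside the cube is allowed. Let $N$ be the number of top atoms in the cube.

**Result 4.** *As $R\to\infty$, the minimum of $E/N$ over all positions and all pairings with $pN$ bonds satisfies*

$$c\,p^6-o(1)\le E/N\le C\,p^2+o(1)\qquad(0<p<p_*).$$

*For small $D>0$, every limiting optimal fraction $p_D$ obeys*

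$$c\,D\le p_D\le C\,D^{1/5}. \tag{6}$$

*Proof.* The upper bound on the energy is (4). For the lower bound, let $\mathbf u$ denote the displacement from the rigid stack.

Take neighbouring sites $x$ and $x+\xi$ in one atomic plane, and set $\delta\mathbf u=\mathbf u(x+\xi)-\mathbf u(x)$. These atoms have a common neighbour in their bilayer, from which the bonds are $\mathbf r$ and $\mathbf r'$. Expanding $|\xi+\delta\mathbf u|^2=|\mathbf r'-\mathbf r|^2$ gives

$$2\xi\cdot\delta\mathbf u+|\delta\mathbf u|^2=(r^2-1)+(r'^2-1)-2\left(\mathbf r\cdot\mathbf r'+\tfrac13\right).$$

The first term sums to zero along each lattice row, since $\mathbf u$ vanishes outside the cube. Summing over all planes and using the Cauchy–Schwarz inequality,

$$U:=\sum|\delta\mathbf u|^2\le C\sqrt{NE}. \tag{7}$$

Let $M(x)$ be the largest mean of $|\delta\mathbf u|$ over discs of radius at least 2, centred at $x$ in its plane. We use the Hardy–Littlewood maximal inequality [14] and the pointwise Sobolev inequality [15]. Applied to the piecewise affine interpolation of $\mathbf u$, they state that

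$$\sum_xM(x)^2\le CU,\qquad |\mathbf u(x)-\mathbf u(x')|\le C|x-x'|\,\big(M(x)+M(x')\big) \tag{8}$$

for $x,x'$ in the same plane.

Fix a small $\eta>0$. Call a bond $\mathbf v$ from a top atom $x$ to a bottom atom $y$ *good* if:

* $M(x)\le\eta$ and $M(y)\le\eta$;
* $|\delta\mathbf u|\le\eta$ on the three lattice edges joining the neighbours of $x$ in its slab;
* $|v^2-1|\le\eta$, and $|\mathbf v\cdot\mathbf r_i+\frac13|\le\eta$ for the other three bonds $\mathbf r_i$ of $x$.

Each atom carries at most one bond across a gap. By Chebyshev's inequality, at most $C(U+E)/\eta^2$ of these bonds are not good.

For a good bond, $|\mathbf v\cdot(\mathbf r_i-\mathbf r_j)|\le2\eta$, and $\mathbf r_i-\mathbf r_j$ is within $\eta$ of a horizontal lattice vector. The horizontal part of $\mathbf v$ is therefore at most $C\eta$.

Take two good bonds $(x,y)$ and $(x',y')$ across the same gap, and put $\xi=x-x'$ and $\xi'=y-y'$. Subtracting their horizontal parts and using (8),

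$$|\xi-\xi'|\le C\eta\,(|\xi|+|\xi'|).$$

For small $\eta$ this implies $|\xi'|\le2|\xi|$.

On the other hand, in suitable axes $\xi=az$ and $\xi'=ae^{i\pi/6}z'$, with $z,z'$ non-zero elements of $\mathbb Z[\omega]$. The number $z^2-\omega z'^2$ lies in $\mathbb Z[\omega]$ and is not zero, so

$$a^2\le|\xi-\xi'|\,|\xi+\xi'|\le C\eta|\xi|^2 .$$

Good bonds are thus at least $c\eta^{-1/2}$ apart, and each gap holds at most $C(\eta R^2+1)$ of them.

There are $O(R)$ gaps, and $N$ is of order $R^3$. Writing $\varepsilon=E/N$ and using (7), we obtain

$$p\le C\eta+C\,\frac{\sqrt\varepsilon+\varepsilon}{\eta^2}+\frac{C}{R^2}.$$

For small $\varepsilon>0$ choose $\eta=\varepsilon^{1/6}$, and for $\varepsilon=0$ let $\eta\to0$. This gives $p\le C\varepsilon^{1/6}+o(1)$. The same inequality is trivial when $\varepsilon$ is not small, since $p\le1$. This proves the lower bound, for every $p\le1$.

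Finally, the optimal state minimizes $\varepsilon-Dp$. A trial fraction proportional to $D$ in (4) makes this quantity at most $-cD^2$, so $p_D\ge cD$. The optimum also has $\varepsilon\le Dp_D$, so $cp_D^6\le Dp_D$. ∎

By (3) and (6), the optimal defect density tends to $25\%/k$ as $D\to0$, while remaining strictly below that value. It therefore takes infinitely many values. For $k\ge2$, these lie inside the interval from 0 to 15% in which [6] expects no stable density.

## 4. Conclusion

Networks built from twisted slabs allow the strain of a binary tetrahedral network to be bounded, and in one case optimized, without simulation.

First, perfect coordination and chemical order do not force a bond-angle spread of 15°. The spread is below this value even when every atom bonds across a twist boundary. With two bilayers per slab it is below 9.9°, close to that of good elemental models. Removing all long-range order changes these figures arbitrarily little.

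Second, a nearly linear relation between spread and coordination defects follows from counting available bonding partners. It goes together with a strictly convex energy and a continuous defect density. With full relaxation, the density still passes through infinitely many stable values.

These results have limits. Our networks contain intact honeycomb bilayers, and so have more medium-range order than bond-switched models. They do not determine the lowest strain of a network in which such layers are also forbidden. We have not derived the slope of (1) for wrong bonds, and Result 4 neither fixes the relaxed exponent nor excludes smaller jumps. Any positive lower bound on the strain of a binary CRN must, however, rest on an explicit restriction of medium-range order, since the absence of long-range order supplies none.

## References

[1] W. H. Zachariasen, J. Am. Chem. Soc. **54**, 3841 (1932).

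[2] F. Wooten, K. Winer and D. Weaire, Phys. Rev. Lett. **54**, 1392 (1985).

[3] G. T. Barkema and N. Mousseau, Phys. Rev. B **62**, 4985 (2000).

[4] G. A. N. Connell and R. J. Temkin, Phys. Rev. B **9**, 5323 (1974).

[5] N. Mousseau and L. J. Lewis, Phys. Rev. Lett. **78**, 1484 (1997); Phys. Rev. B **56**, 9461 (1997).

[6] N. Mousseau and G. T. Barkema, *Binary continuous random networks*, arXiv:cond-mat/0408705 (2004).

[7] M. Kohyama and R. Yamamoto, Phys. Rev. B **49**, 17102 (1994).

[8] L. A. Chernozatonskii, K. P. Katin, V. A. Demin and M. M. Maslov, Appl. Surf. Sci. **537**, 148011 (2021); for boron nitride, see arXiv:2505.18127 (2025).

[9] *Two-dimensional flat-bands in Moiré-diamonds*, arXiv:2510.10908 (2025); Y. Wei et al., arXiv:2603.05103 (2026).

[10] M. Duneau and C. Oguey, J. Phys. A **24**, 461 (1991).

[11] M. Ochana and R. Lifshitz, *Tiling by near coincidence*, arXiv:2601.00340 (2026).

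[12] P. N. Keating, Phys. Rev. **145**, 637 (1966).

[13] M. D. Penrose, Commun. Math. Phys. **218**, 153 (2001).

[14] E. M. Stein, *Singular Integrals and Differentiability Properties of Functions* (Princeton University Press, 1970), chapter I.

[15] P. Hajłasz, Potential Anal. **5**, 403 (1996).
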